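\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\B}{\mathsf{B}}
\renewcommand{\S}{\mathsf{S}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\hstep}{\to_h}
\newcommand{\hred}{\twoheadrightarrow_h}
\newcommand{\spine}[1]{\langle #1\rangle}

\title{\bf Fixed Points and Equality\\for the Combinators $\B$ and $\S$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The combinator $\B$ composes functions and the combinator $\S$ duplicates an
argument. A question going back to Wos and McCune asks whether together they
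suffice to construct fixed points. We show that they do not: no term $X$ over
$\B$, $\S$ and variables is weakly equal to a term $FX$. Hence both the weak and
the strong fixed point property fail. The proof flattens a term along its right
spine, and applies to every set of combinators whose rules end by applying the
penultimate argument to the last.

We also show that a single closed term is a fixed point combinator in every
finite model of $\B$ and $\S$, so the question has no finite counterexample.
Finally, we prove that equality of closed terms over $\B$ and $\S$ is
undecidable, both for weak equality and in every consistent $\lambda$-theory.
For each of the two combinators alone, weak equality is known to be decidable.
\end{abstract}

\section{Introduction}

In full combinatory logic every term has a fixed point. Smullyan~\cite{smullyan}
asked which small sets of combinators are enough for this, and Wos and McCune
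studied the question systematically using automated theorem
provers~\cite{mw,wos}. They distinguish two properties that may follow from the
defining equations of a set of combinators. The \emph{weak fixed point property} is
\[ \forall f\ \exists x\quad x = fx, \]
and the \emph{strong fixed point property} is
\[ \exists y\ \forall f\quad yf = f(yf). \]
An element $y$ as in the second formula is a \emph{fixed point combinator}.

The usual constructions need one combinator which composes and one which
duplicates. Taking $\B xyz = x(yz)$ for the first, there are three standard
choices for the second.
\begin{itemize}
\item With $\mathsf Wxy = xyy$, both properties hold~\cite{wos}.
\item With $\mathsf Mx = xx$, the weak property holds. Whether the strong one does
was Smullyan's problem, recently answered negatively by Imamura~\cite{imamura1}.
\item With $\S xyz = xz(yz)$, the two properties are problems COL068 and COL067 of
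the TPTP library~\cite{tptp}. To our knowledge both have remained open.
\end{itemize}
This paper settles the third case. The difficulty is that $\B$ and $\S$ come very
close to having fixed points. They form a closed term $\Theta$ such that $\Theta f$
reduces to $f(f(\cdots))$ with any number of leading copies of $f$, so $\Theta f$
and $f(\Theta f)$ have the same B\"ohm tree.

The closest earlier results concern $\S$ alone. Waldmann~\cite{waldmann} showed
that no closed $\S$-term reduces to a term properly containing it, and that
normalisation of these terms is decidable. Their word problem, posed by Barendregt
in 1975, has very recently been shown decidable~\cite{sword}. Absence of loops
under reduction does not by itself exclude fixed points, since $X$ and $FX$ may
have a common reduct without $X$ reducing to $FX$. What we need is acyclicity of
division in the quotient algebra, the kind of statement proved for left
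self-distributivity by Dehornoy~\cite{dehornoy}.

\subsection{Contributions and Future Work}

Our main result is Theorem~\ref{thm:main}. For a class of bases which we call
\emph{guarded}, and which contains $\{\B,\S\}$, it states that
\[ X \neq F_1(F_2(\cdots(F_kX))) \]
for all terms $X,F_1,\dots,F_k$ with $k\geq 1$. Thus no term has a fixed point,
or even a periodic point.

Two further results show that finite models and decision procedures are
unavailable for this fragment. In Theorem~\ref{thm:finite} we adapt an argument of
Imamura~\cite{imamura2} for $\B$ and $\mathsf M$ to show that $\Theta$ is a fixed
point combinator in every finite model. In Theorem~\ref{thm:word} we simulate the
head reduction of full combinatory logic, and deduce that adding $\B$ to $\S$ makes
the word problem undecidable.

Theorem~\ref{thm:main} concerns weak equality, the equality for which the question
was posed. We do not know whether $\B$ and $\S$ have fixed points up to
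$\beta\eta$-equality. Example~\ref{ex:eta} shows that some guarded bases do, so a
negative answer would need a further idea.

\section{Combinatory Logic}

We begin by fixing notation for an arbitrary set of combinators, and recall the
two facts about reduction that we use. General references are~\cite{hs,terese}.

\subsection{Syntax}

A \emph{basis} is a set of constants, each constant $C$ having an arity $n\geq1$
and one rule
\[ Cx_1\cdots x_n \to R_C, \]
where $R_C$ is built from the distinct variables $x_1,\dots,x_n$ by application.
An \emph{atom} is a constant or a variable. \emph{Terms} are built from atoms by
application, which associates to the left, and a term is \emph{closed} if it has
no variables.

We write $\equiv$ for identity of terms, $\to$ for the contraction of an instance
of a rule anywhere in a term, and $\red$ for the reflexive transitive closure of
$\to$. \emph{Weak equality}, written $=$, is the equivalence relation generated by
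$\to$. The rules of a basis are orthogonal, so the Church--Rosser theorem applies:
$M=N$ if and only if $M$ and $N$ have a common reduct~\cite{terese}.

\subsection{Head Reduction}

\begin{definition}
A \emph{head step} is a step of the form
\[ CM_1\cdots M_nN_1\cdots N_k \hstep R_C[M_1/x_1,\dots,M_n/x_n]\,N_1\cdots N_k, \]
where $n$ is the arity of $C$. It is a \emph{root} step if $k=0$, and an
\emph{inner} step otherwise.
\end{definition}

A term admits at most one head step. The inner head steps from $UZ$ are exactly
the steps $UZ\hstep U'Z$ with $U\hstep U'$.

The next lemma is a form of the standardisation theorem. We include its proof,
in the inductive style of Kashima~\cite{kashima}.

\begin{lemma}\label{lem:standard}
Suppose $M\red Y$. If $Y$ is an atom then $M\hred Y$. If $Y\equiv Y_1Y_2$ then
$M\hred M_1M_2$ for some $M_1\red Y_1$ and $M_2\red Y_2$.
\end{lemma}
\begin{proof}
Define $M\Rightarrow Y$ by recursion on $Y$. For an atom it means $M\hred Y$.
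For $Y\equiv Y_1Y_2$ it means that $M\hred M_1M_2$ with $M_1\Rightarrow Y_1$ and
$M_2\Rightarrow Y_2$. This relation is reflexive, is compatible with application,
and is contained in $\red$. Also $M\hred M'\Rightarrow Y$ implies $M\Rightarrow Y$.

It suffices to prove that $M\Rightarrow Y\to Y'$ implies $M\Rightarrow Y'$, which we
do by induction on $Y$. A step inside an immediate subterm of $Y$ is covered by the
inductive hypothesis. Otherwise $Y\equiv CY_1\cdots Y_n$ and
$Y'\equiv R_C[\vec Y/\vec x]$. Unfolding the definition along this application gives
$M\hred CM_1\cdots M_n$ with $M_i\Rightarrow Y_i$ for each $i$. Therefore
$M\hred R_C[\vec M/\vec x]\Rightarrow Y'$.
\end{proof}

\section{Spines}

We first describe the idea. A right-nested application can be flattened into a
list, which we think of as its spine. For $\vec F=F_1,\dots,F_k$, write
\[ \spine{\vec F}Z \;\equiv\; F_1(F_2(\cdots(F_kZ))), \]
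which is $Z$ when the list is empty. In this notation the two rules read
\[ \spine{\B xy}z \to \spine{x,\,y}z, \qquad\qquad
   \spine{\S xy}z \to \spine{xz,\,y}z. \]
Each rule removes one entry and inserts a list in its place. Counting entries
cannot separate $X$ from $FX$, since more insertions may be made on one side than
on the other. However, both rules replace the entry next to $z$ by \emph{its own
last argument}. We will use this to pass from a supposed fixed point to a similar
coincidence inside a smaller common reduct.

\begin{definition}
A basis is \emph{guarded} if each constant $C$ has arity $n\geq2$ and
\[ R_C\equiv\spine{\vec T,\,x_{n-1}}\,x_n \]
for some possibly empty list of terms $\vec T$.
\end{definition}

\begin{example}
The basis $\{\B,\S\}$ is guarded, and it remains guarded after adding
$\mathsf Oxy\to y(xy)$ or $\Phi xyzw\to x(yw)(zw)$. The terms $\vec T$ are
unrestricted, so guarded rules may permute, duplicate and erase arguments.
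The rule $\mathsf Lxy\to x(yy)$ is not guarded, and it has the fixed points
$\mathsf Lf(\mathsf Lf)\to f(\mathsf Lf(\mathsf Lf))$.
\end{example}

For the rest of this section we fix a guarded basis.

\subsection{Descendants}

\begin{definition}
A \emph{move} is either a head step, or a \emph{descent} from an application $UZ$
to its argument $Z$. We write $P\preceq Q$ if a possibly empty sequence of moves
leads from $Q$ to $P$. We write $P\prec Q$, and call $P$ a \emph{proper descendant}
of $Q$, if some such sequence contains a descent.
\end{definition}

These are relations on terms, not on their equality classes. Both are transitive,
and each of $P\preceq Q\prec R$ and $P\prec Q\preceq R$ implies $P\prec R$. If
$\vec F$ is nonempty then $Z\prec\spine{\vec F}Z$. An atom admits no move, and so
has no proper descendant.

\begin{lemma}\label{lem:insert}
If $UZ\hstep N$, then $N\equiv\spine{\vec T,V}Z$ for some list $\vec T$ and some
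$V\preceq U$. If the step is a root step then $V\prec U$.
\end{lemma}
\begin{proof}
For an inner step, $\vec T$ is empty and $U\hstep V$. For a root step we have
$U\equiv CM_1\cdots M_{n-1}$ with $n\geq 2$. As the basis is guarded, $N$ has the
required form with $V\equiv M_{n-1}$, which is reached from $U$ by one descent.
\end{proof}

\begin{lemma}\label{lem:stable}
If $P\prec Q$, $P\hred P'$ and $Q\hred Q'$, then $P'\prec Q'$.
\end{lemma}
\begin{proof}
Since $P'\preceq P$, it is enough to show that $P\prec Q$ and $Q\hstep Q'$ imply
$P\prec Q'$. Take a sequence of moves from $Q$ to $P$ containing a descent, and
consider its first move.
\begin{itemize}
\item If it is a head step then it leads to $Q'$, because head steps are
deterministic. The rest of the sequence still contains a descent.
\item If it is a descent then $Q\equiv UZ$ and $P\preceq Z$. By
Lemma~\ref{lem:insert}, $Q'\equiv\spine{\vec T,V}Z$. Hence $P\preceq Z\prec Q'$.
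\qedhere
\end{itemize}
\end{proof}

We can now describe the proper descendants of an application.

\begin{lemma}\label{lem:shape}
If $P\prec UZ$ then at least one of the following holds:
\begin{enumerate}
\item[(a)] $P\preceq Z$;
\item[(b)] $P\equiv\spine{\vec F,V}Z$ for some list $\vec F$ and some $V\prec U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of terms satisfying (a) or (b). We first check that
$\mathcal D$ is closed under moves. For (a) this is transitivity. For a term
$\spine{\vec F,V}Z$ as in (b) there are two cases.
\begin{itemize}
\item The list $\vec F$ is empty. A descent gives $Z$, which satisfies (a). By
Lemma~\ref{lem:insert}, a head step gives $\spine{\vec T,V'}Z$ with
$V'\preceq V\prec U$, which satisfies (b).
\item The list is $F,\vec G$, so that the term is $FN$ with
$N\equiv\spine{\vec G,V}Z$. A descent gives $N$. By Lemma~\ref{lem:insert}, a head
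step gives a term $\spine{\vec T,V'}N\equiv\spine{\vec T,V',\vec G,V}Z$.
Both satisfy (b).
\end{itemize}
Now take a sequence of moves from $UZ$ to $P$ containing a descent. Its longest
initial segment of inner head steps ends at a term $U'Z$ with $U'\preceq U$, and
at least one more move follows. If that move is a descent, it gives $Z$. If it is a
root step, it gives $\spine{\vec T,V}Z$ with $V\prec U'\preceq U$. In either case
the sequence has entered $\mathcal D$, and so $P\in\mathcal D$.
\end{proof}

The following consequence drives the induction. Note that its third alternative
reverses the roles of the two terms.

\begin{prop}\label{prop:split}
If $P_1P_2\prec Q_1Q_2$, then $P_1\prec Q_1$, or $P_2\prec Q_2$, or $Q_2\prec P_2$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:shape}. In case (a) we get $P_2\prec P_1P_2\preceq Q_2$.
In case (b) we have $P_1P_2\equiv\spine{\vec F,V}Q_2$ with $V\prec Q_1$.
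If $\vec F$ is empty then $P_1\equiv V\prec Q_1$. If $\vec F$ is $F,\vec G$ then
$P_2\equiv\spine{\vec G,V}Q_2$, so $Q_2\prec P_2$.
\end{proof}

\subsection{Absence of Fixed Points}

\begin{theorem}\label{thm:main}
Over a guarded basis, $P\prec Q$ implies $P\neq Q$. In particular
\[ X\neq F_1(F_2(\cdots(F_kX))) \]
for all terms $X,F_1,\dots,F_k$ with $k\geq1$.
\end{theorem}
\begin{proof}
By the Church--Rosser theorem it suffices to prove, for each term $Y$, that there
are no terms $P\prec Q$ with $P\red Y$ and $Q\red Y$. We use structural induction
on $Y$. Suppose that such $P$ and $Q$ exist.
\begin{itemize}
\item Let $Y$ be an atom. Lemma~\ref{lem:standard} gives $P\hred Y$ and $Q\hred Y$,
so $Y\prec Y$ by Lemma~\ref{lem:stable}. But an atom has no proper descendant.
\item Let $Y\equiv Y_1Y_2$. Lemma~\ref{lem:standard} gives $P\hred P_1P_2$ and
$Q\hred Q_1Q_2$, where $P_i$ and $Q_i$ both reduce to $Y_i$. By
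Lemma~\ref{lem:stable} we have $P_1P_2\prec Q_1Q_2$, so
Proposition~\ref{prop:split} applies. Its first alternative contradicts the
inductive hypothesis for $Y_1$, and the other two contradict it for $Y_2$.
\end{itemize}
The last claim follows because $X\prec\spine{F_1,\dots,F_k}X$.
\end{proof}

\begin{cor}\label{cor:bs}
The basis $\{\B,\S\}$ has neither the weak nor the strong fixed point property.
\end{cor}
\begin{proof}
Terms modulo weak equality form a model of the two equations. By
Theorem~\ref{thm:main}, no elements $f$ and $x$ of this model satisfy $x=fx$.
\end{proof}

\begin{example}\label{ex:eta}
Add to $\{\B,\S\}$ the guarded rule $\mathbf 1xy\to xy$, and put
$A\equiv\B f(\S\mathbf{1}\mathbf{1})$. Then
$AA\red f(\mathbf 1A(\mathbf 1A))$. As a $\lambda$-term, $\mathbf 1$ is
$\eta$-equal to the identity, so $AA=_{\beta\eta}f(AA)$. Thus
Theorem~\ref{thm:main} does not extend to $\beta\eta$-equality for all guarded bases.
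\end{example}

\section{Finite Models}

A \emph{$\B\S$-algebra} is a set with a binary operation and two elements $\B$ and
$\S$ satisfying their equations. The algebra used in Corollary~\ref{cor:bs} is
infinite, and in this section we show that this cannot be avoided. We start with
an analogue of Statman's non-standard fixed point combinator over $\B$ and
$\mathsf M$~\cite{statman}. Write $F^nX$ for $\spine{F,\dots,F}X$ with $n$ entries.

\begin{definition}
Let $\Theta\equiv\S NN$, where $N\equiv\S(\B\S\B)\B$.
\end{definition}

\begin{lemma}\label{lem:theta}
For every $n$ there is a term $X$ with $\Theta f\red f^nX$.
\end{lemma}
\begin{proof}
Put $P\equiv\S(\B f)(\B f)$ and $P_k\equiv(\B f)^kP$. We have
$Nf\to\B\S\B f(\B f)\to P$, so $\Theta f\red PP_0$. Since $P_kZ\red f^k(PZ)$ for any
term $Z$,
\[ PP_k\to \B fP_k\,P_{k+1}\to f(P_kP_{k+1})\red f^{k+1}(PP_{k+1}). \]
Iterating this gives the claim.
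\end{proof}

The next proof follows Imamura's treatment of $\B$ and $\mathsf M$~\cite{imamura2}.
Its first three steps use only $\B$ and are essentially his. We repeat them to keep
the argument self-contained.

\begin{theorem}\label{thm:finite}
Every finite $\B\S$-algebra $A$ satisfies $\Theta a=a(\Theta a)$ for all $a\in A$.
\end{theorem}
\begin{proof}
\emph{Step 1: a stable ideal.} Let $E_0=A$ and
$E_{i+1}=\{ax : a\in A,\ x\in E_i\}$. These sets decrease, so from some index $m$
onwards they equal a fixed set $E$, with $AE=E$. Every element of $E=E_{2m+1}$ has
the form $a_0(a_1(\cdots(a_my)))$ with $y\in E$. This equals $cy$, where
\[ c=\B a_0(\B a_1(\cdots(\B a_{m-1}a_m)))\in E_m. \]
Therefore $EE=E$.

\emph{Step 2: an extensional quotient.} For $a,b\in A$, let $a\approx b$ mean that
$ax=bx$ for all $x\in E$. Let $a\approx' b$ mean that $ax\approx bx$ for all
$x\in E$, so that ${\approx}\subseteq{\approx'}$. Because $EE=E$, we have
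$a\approx b$ if and only if $\B a\approx'\B b$. Hence $a\mapsto\B a$ induces an
injection $A/{\approx}\to A/{\approx'}$. By finiteness the two relations coincide,
and this injection is a permutation, of order $r$ say. In particular each $a\in A$
is equivalent to the element $\B^{rm}a$ of $E$.

The relation $\approx$ is a congruence on $E$. Compatibility in the left argument
holds by definition. For the right argument, let $a,x,y\in E$ with $x\approx y$, and
choose $a'$ with $a\approx\B a'$. For all $w\in E$ we then have
$axw=a'(xw)=a'(yw)=ayw$.

Identify $Q=E/{\approx}$ with $A/{\approx}$, so that $[a][x]=[ax]$ for $a\in A$ and
$x\in E$. Then $Q$ is a $\B\S$-algebra. As ${\approx}={\approx'}$, it is extensional:
two elements which agree on all arguments are equal.

\emph{Step 3: $Q$ is associative.} Left multiplications in $Q$ are closed under
composition, using $\B$, and left multiplication by $\B$ has order $r$. So some
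$I\in Q$ satisfies $Ix=x$ for all $x$. Extensionality gives $\B aI=a$, so the map
$x\mapsto xI$ is surjective, and hence injective. Extensionality also gives
$\B I=I=II$. It follows that $\B=I$, and so $x(yz)=\B xyz=xyz$.

\emph{Step 4: $Q$ is idempotent.} By associativity, $\S z=\S IIz=zz$ for all
$z\in Q$. In particular $\S I=I$, and therefore $zz=\S z=\S Iz=z$.

Now take $a\in A$, and $e\in E$ with $e\approx a$. Steps 3 and 4 give
$\B ee\approx e$. For every $x\in E$ we have $ax\in E$, and so
\[ a(ax)=e(ex)=\B eex=ex=ax. \]
By Lemma~\ref{lem:theta} with $n=m+1$, the element $\Theta a$ has the form $ax$ with
$x\in E$. It is therefore fixed by $a$.
\end{proof}

Together with Theorem~\ref{thm:main}, this shows that the variety of
$\B\S$-algebras is not generated by its finite members.

\section{The Word Problem}

We finish by showing that $\B$ and $\S$ can carry out arbitrary computations. The
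combinator they lack is $\K xy\to x$. To imitate it without erasing anything, we
follow each argument by a spare one, in which unwanted terms are collected.

\subsection{Simulation}

Define closed terms
\begin{align*}
D&\equiv\B\S(\B\S), & \widehat\S&\equiv\B(\B(\B D))(\B(\B D)G),\\
G&\equiv\B\S(\B\B), & \widehat\K&\equiv\B\B(\B\B G),\\
H_0&\equiv\B\B, & H_1&\equiv\B(\B(\B\S)(\S\S)).
\end{align*}

\begin{lemma}\label{lem:gadgets}
The following reductions hold:
\begin{align*}
\widehat\S\,x\,a\,y\,b\,z\,c&\red x\,z\,(azc)\,(yzc)\,(bzc), &
H_0\,u\,c\,m\,z&\red uc(mz),\\
\widehat\K\,x\,a\,y\,b\,z\,c&\red x\,z\,(aybzc), &
H_1\,u\,c\,m\,z\,v&\red mv\,(ucmv)\,(zv).
\end{align*}
\end{lemma}
\begin{proof}
We first compute
\begin{align*}
Dxyzc&\to\S(\B\S x)yzc\red\S(xz)(yz)c\to xzc(yzc),\\
Gxazc&\to\S(\B\B x)azc\red\B(xz)(az)c\to xz(azc).
\end{align*}
The rule for $\B$ alone gives $\widehat\S xay\red D(D(Gxa)y)$ and
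$\widehat\K xayb\red\B(\B(Gx))ayb\red Gx(ayb)$. The two reductions on the left
follow. For those on the right, $H_0uc\to\B(uc)$ and
\[ H_1ucm\red\B\S(\S\S(uc))m\red\S(\S m(ucm)), \]
and it remains to apply these terms to the other arguments.
\end{proof}

Fix two distinct variables $p$ and $q$.

\begin{definition}
We define inductively when a closed term over $\{\B,\S\}$ \emph{represents} a term
over $\{\S,\K\}$.
\begin{itemize}
\item $\widehat\S$ represents $\S$, and $\widehat\K$ represents $\K$.
\item $H_0$ represents $p$, and $H_1$ represents every other variable.
\item If $M'$ represents $M$ and $N'$ represents $N$, then $M'N'J$ represents $MN$
for every closed term $J$ over $\{\B,\S\}$.
\end{itemize}
Let $M^\dagger$ be the representative of $M$ in which each $J$ is $\B$.
\end{definition}

\begin{lemma}\label{lem:simulate}
Suppose that $M'$ represents $M$, that $M\hred N$, and that $J$ is a closed term
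over $\{\B,\S\}$. Then $M'\,\B\,J\red N'\,\B\,J'$ for some representative $N'$ of $N$
and some closed $J'$.
\end{lemma}
\begin{proof}
It suffices to treat one head step. Write $M\equiv CM_1\cdots M_k$, where $C$ is $\S$
or $\K$. Then
\[ M'\,\B\,J\equiv\widehat C\;M_1'J_1\cdots M_k'J_k\;M_{k+1}'J_{k+1}, \]
where $M_i'$ represents $M_i$ for $i\leq k$, and $M_{k+1}'\equiv\B$, $J_{k+1}\equiv J$.
We apply Lemma~\ref{lem:gadgets}.
\begin{itemize}
\item If $C$ is $\S$ then $k\geq3$. The head and its first six arguments reduce to
\[ M_1'\,M_3'\,(J_1M_3'J_3)\,(M_2'M_3'J_3)\,(J_2M_3'J_3), \]
which represents $M_1M_3(M_2M_3)$. The later arguments are unchanged.
\item If $C$ is $\K$ then $k\geq2$, so $M_3'$ and $J_3$ exist. The head and its first
six arguments reduce to $M_1'\,M_3'\,J_3'$ for a closed term $J_3'$. The whole term
now has the required form for $N\equiv M_1M_3\cdots M_k$, with $J'\equiv J_3'$ if
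$k=2$ and $J'\equiv J$ otherwise.\qedhere
\end{itemize}
\end{proof}

\subsection{Undecidability}

The collected terms depend on the computation, so we cannot compare its result with
a fixed term. We instead run it twice, next to two terms which agree on one argument
and disagree on another.

\begin{lemma}\label{lem:markers}
Let $U_1\equiv\B\B(\S\B\B)$ and $U_2\equiv\S(\S\B\B)\B$. Then $U_1\B=U_2\B$.
Moreover, if $V\equiv\K(\K(\K N))$, then for all terms $X$ and $Y$,
\[ U_1VXY\red\K(\K N),\qquad U_2VXY\red N. \]
\end{lemma}
\begin{proof}
For any $v$ we have $U_1v\red\B(\B v(\B v))$ and $U_2v\red v(\B v(\B v))$. The right
sides are identical when $v\equiv\B$. Put $W\equiv\B V(\B V)$. Then
$U_1VXY\red W(XY)\to V(\B V(XY))\to\K(\K N)$, whereas $U_2VXY\red VWXY\red N$.
\end{proof}

We use the Scott--Curry theorem~\cite[Chapter 5]{hs}: if two nonempty sets of terms
over $\{\S,\K\}$ are closed under weak equality, then no decidable set contains the
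first and is disjoint from the second.

\begin{theorem}\label{thm:word}
Let $\sim$ be a congruence on terms over $\{\B,\S,\K\}$ which contains weak equality
and does not identify all terms. Then $\sim$ is undecidable on closed terms over
$\{\B,\S\}$. In particular, the word problem for these terms is undecidable for weak
equality, for $\beta\eta$-equality, and in every consistent $\lambda$-theory.
\end{theorem}
\begin{proof}
Given a term $M$ over $\{\S,\K\}$, we can compute the closed terms
\[ T_i(M)\equiv M^\dagger\,\B\,\B\,U_i\,\B\qquad(i=1,2) \]
over $\{\B,\S\}$. If $M$ is weakly equal to a variable then it head reduces to that
variable, by the Church--Rosser theorem and Lemma~\ref{lem:standard}. We can then
apply Lemmas~\ref{lem:simulate} and~\ref{lem:gadgets}.
\begin{itemize}
\item Suppose $M=p$. Then $T_i(M)\red H_0\,\B\,J\,U_i\,\B\red\B J(U_i\B)$, where $J$
does not depend on $i$. By Lemma~\ref{lem:markers}, $T_1(M)\sim T_2(M)$.
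\item Suppose $M=q$, and let $V\equiv\K(\K(\K\K))$. Then
\[ T_i(M)V\red H_1\,\B\,J\,U_i\,\B\,V\red U_iV\,(\B JU_iV)\,(\B V). \]
If $T_1(M)\sim T_2(M)$, Lemma~\ref{lem:markers} would give $\K(\K\K)\sim\K$. Applying
both sides to arbitrary terms $X$ and $Y$ would give $\K\sim X$, contrary to the
assumption on $\sim$. Hence $T_1(M)\not\sim T_2(M)$.
\end{itemize}
The set $\{M : T_1(M)\sim T_2(M)\}$ therefore contains $\{M:M=p\}$ and is disjoint
from $\{M:M=q\}$. By the Scott--Curry theorem it is undecidable.

For the last claim, a consistent $\lambda$-theory induces such a congruence through
the usual translation of combinators. So does weak equality over $\{\B,\S,\K\}$, and
by the Church--Rosser theorem it restricts to weak equality over $\{\B,\S\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dehornoy}
P.~Dehornoy. Braid groups and left distributive operations.
\emph{Transactions of the American Mathematical Society} 345 (1994), 115--150.

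\bibitem{hs}
J.~R. Hindley and J.~P. Seldin.
\emph{Lambda-Calculus and Combinators: An Introduction}.
Cambridge University Press, 2008.

\bibitem{imamura1}
T.~Imamura. Bluebirds and mockingbirds cannot produce a fixed-point combinator.
arXiv:2609.21765, 2026.

\bibitem{imamura2}
T.~Imamura. Fixed-point combinators in algebras of bluebirds and mockingbirds.
arXiv:2610.37108, 2026.

\bibitem{kashima}
R.~Kashima. A proof of the standardization theorem in $\lambda$-calculus.
Research report, Tokyo Institute of Technology, 2000.

\bibitem{mw}
W.~McCune and L.~Wos. The absence and the presence of fixed point combinators.
\emph{Theoretical Computer Science} 87 (1991), 221--228.

\bibitem{smullyan}
R.~Smullyan. \emph{To Mock a Mockingbird}. Knopf, 1985.

\bibitem{statman}
R.~Statman. Some examples of non-existent combinators.
\emph{Theoretical Computer Science} 121 (1993), 441--448.

\bibitem{tptp}
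G.~Sutcliffe. The TPTP problem library and associated infrastructure.
\emph{Journal of Automated Reasoning} 59 (2017), 483--502.

\bibitem{terese}
Terese. \emph{Term Rewriting Systems}. Cambridge University Press, 2003.

\bibitem{waldmann}
J.~Waldmann. The combinator S.
\emph{Information and Computation} 159 (2000), 2--21.

\bibitem{sword}
\emph{The word problem for the S combinator is decidable}. arXiv:2612.37850, 2026.

\bibitem{wos}
L.~Wos. The kernel strategy and its use for the study of combinatory logic.
\emph{Journal of Automated Reasoning} 10 (1993), 287--343.

\end{thebibliography}
\end{document}
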